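\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof that highly edge-connected graphs decompose into homomorphic copies of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merker proved that, for every tree $T$ with $m$ edges, each graph of sufficiently large edge-connectivity and size divisible by $m$ can be edge-decomposed into homomorphic copies of $T$. This is the first half of the proof of the Tree Decomposition Conjecture of Bar\'at and Thomassen. We give a short proof of Merker's theorem, with edge-connectivity $14m^2$. It quotes only the tree-packing theorem and the theorem on orientations modulo $k$. A single rounding of a fractional subgraph replaces Mader's lifting theorem and the spanning trees of small degree, and no reduction to bipartite graphs is needed.
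\end{abstract}

\section{Introduction}

A graph $G$ has an \textit{$H$-decomposition} if $E(G)$ can be split into classes that each form a copy of $H$. For trees, Bar\'at and Thomassen~\cite{BT} proposed that large edge-connectivity leaves divisibility as the only obstacle.

\begin{conjecture}\label{conj}
Given a tree $T$ with $m$ edges, all simple graphs of sufficiently large edge-connectivity and size divisible by $m$ have a $T$-decomposition.
\end{conjecture}

Thomassen settled the case of stars~\cite{weak3flow}, and Botler, Mota, Oshiro, and Wakabayashi that of paths~\cite{paths}. The general case was proved in two steps. First Merker~\cite{merker} found decompositions in which a copy of $T$ may visit a vertex more than once. Then Bensmail, Harutyunyan, Le, Merker, and Thomass\'e~\cite{BHLMT} removed the repeated vertices by a probabilistic argument. This paper concerns the first step.

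\begin{definition}
A \textit{homomorphic copy} of $T$ in $G$ is the image of a homomorphism from $T$ to $G$ that sends distinct edges to distinct edges. A \textit{$T^*$-decomposition} of $G$ is a family of such copies whose edge sets partition $E(G)$.
\end{definition}

We prove Merker's theorem in the following explicit form. Multiple edges are allowed.

\begin{theorem}\label{thm-main}
Let $T$ be a tree with $m\geq 1$ edges, and let $G$ be a $14m^2$-edge-connected graph whose size is divisible by $m$. Then $G$ has a $T^*$-decomposition. If moreover the girth of $G$ exceeds the diameter of $T$, then $G$ has a $T$-decomposition.
\end{theorem}

The proof in~\cite{merker} starts from the reduction to bipartite graphs in~\cite{BG,bistars}. It then extracts $m-1$ subgraphs with prescribed degrees modulo $k$ one after another, keeping the remainder highly edge-connected. Each extraction uses Mader's lifting theorem and spanning trees of small degree. The resulting bound is superexponential in $m$.

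The closest later work is by Hasanvand~\cite{hasanvand}. He refined this method, using partition-connected factors of small degree and a sharper form of Merker's lifting lemma, and showed that edge-connectivity $O(m)$ suffices for simple graphs whose girth exceeds the diameter of $T$. Our quadratic bound is weaker than his; our aim is a simple proof.

We keep three ideas from these papers. Copies of $T$ are assembled from an edge-colouring that satisfies degree equations, as in~\cite[Lemma~3.2]{merker}. Degrees are adjusted by orienting an auxiliary graph whose edges stand for paths of length~2, as in~\cite{bistars} and~\cite[Lemma~4.1]{merker}. Several colour classes are found together and separated afterwards, as in~\cite[Section~3]{hasanvand}.

The main new point is that the auxiliary graph is used to construct a \emph{fractional} colour class, which is then rounded. The paths of length 2 may therefore overlap, and there may be any number of them at a vertex. So they can be read off from arbitrary spanning trees, with no lifting theorem and no degree bounds. In addition, we colour an orientation of $G$ itself. The reduction to bipartite graphs then shrinks to the greedy removal of fewer than $m$ copies of $T$.

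Section 2 lists the tools. Section 3 derives Theorem~\ref{thm-main} from a colouring theorem, which is proved in Section 4. Section 5, which is not needed for Theorem~\ref{thm-main}, shows that the argument also gives the stronger colouring used in~\cite{BHLMT}.

\section{Methods}

Graphs are finite and may have parallel edges. They have no loops, except for one auxiliary graph in Section 4. The size of $G$ is denoted by $e(G)$. In a directed graph, $d^+(v)$ and $d^-(v)$ are the outdegree and indegree of $v$. We write $d^+(v,F)$ and $d^-(v,F)$ when only the edges of $F$ are counted, and $d^\pm(S)=\sum_{v\in S}d^\pm(v)$ for a vertex set $S$. If the edges carry weights $w$, then $w^+(v)$ and $w^-(v)$ are the total weights of the edges leaving and entering $v$. Spanning trees of a directed graph are those of its underlying graph.

We quote two theorems. The first is the tree-packing theorem of Nash-Williams and Tutte.

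\begin{theorem}\emph{\cite{nash-williams,tutte}}\label{thm-trees}
Every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees.
\end{theorem}

The second is Thomassen's orientation theorem~\cite{weak3flow}, with the linear bound of Lov\'asz, Thomassen, Wu, and Zhang.

\begin{theorem}\emph{\cite{LTWZ}}\label{thm-orient}
Let $k\geq 2$, let $G$ be a $(3k-2)$-edge-connected graph, and let $p:V(G)\to\Z$ satisfy $\sum_v p(v)\equiv e(G)\pmod k$. Then $G$ has an orientation with $d^+(v)\equiv p(v)\pmod k$ for all $v$.
\end{theorem}

The statement is trivial for a single vertex. It remains true with loops, each counting 1 towards the outdegree: delete every loop and lower $p$ by 1 at its vertex. A result of this kind cannot be avoided, since for the star $T=K_{1,m}$ a $T^*$-decomposition amounts to an orientation with all outdegrees divisible by $m$.

We also use two well-known facts, and include their proofs. The first is a form of the integrality of flows. The second appears in~\cite{thomassen-paths}.

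\begin{lemma}\label{lem-round}
Let $D$ be a directed graph, and let $w:E(D)\to[0,1]$ be such that $w^+(v)$ and $w^-(v)$ are integers for all $v$. Then some $F\subseteq E(D)$ satisfies $d^+(v,F)=w^+(v)$ and $d^-(v,F)=w^-(v)$ for all $v$.
\end{lemma}

\begin{proof}
View each edge from $u$ to $v$ as an edge $u^+v^-$ of a bipartite graph. No vertex of this graph meets exactly one edge of non-integer weight. So if such edges exist, they contain a cycle, which has even length. Alternately raise and lower the weights along it, all by the same amount, until one of them reaches 0 or 1. This preserves $w^+$ and $w^-$. Repeat until all weights are 0 or 1, and let $F$ consist of the edges of weight 1.
\end{proof}

\begin{lemma}\label{lem-cut}
If $G$ is $2k$-edge-connected and $(A,B)$ is a maximum cut, then the spanning subgraph $C$ formed by the edges between $A$ and $B$ is $k$-edge-connected.
\end{lemma}

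\begin{proof}
Let $\emptyset\neq S\subsetneq V(G)$, and move every vertex of $S$ to the other side of $(A,B)$. Of the edges between $S$ and $V(G)\setminus S$, those in $C$ leave the cut and the others enter it. No other edge is affected. By maximality, at least half of these edges are in $C$.
\end{proof}

\section{Proof strategy for Theorem~\ref{thm-main}}

We look for an orientation of $G$ in which all colours are equally frequent among the edges leaving a vertex, and likewise among the edges entering it. This is too much to ask in general, so we exempt the indegrees in one colour. That colour will belong to an edge at a leaf of $T$.

\begin{definition}
A \textit{balanced $m$-colouring} of a directed graph is a partition of its edges into sets $E_1,\ldots,E_m$ such that every vertex $v$ satisfies
\[
d^+(v,E_1)=\dots=d^+(v,E_m)\qquad\text{and}\qquad d^-(v,E_1)=\dots=d^-(v,E_{m-1}).
\]
\end{definition}

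\begin{lemma}\label{lem-glue}
If an orientation of $G$ has a balanced $m$-colouring, then $G$ has a $T^*$-decomposition for every tree $T$ with $m$ edges.
\end{lemma}

\begin{proof}
Direct all edges of $T$ from one class of its bipartition to the other, so that some leaf is a sink. Name the edges $e_1,\ldots,e_m$, with $e_m$ the edge at this leaf. We grow a subtree $S$ of $T$, and maintain a partition of $\bigcup_{e_i\in E(S)}E_i$ into homomorphic copies of $S$ that map each $e_i$ into $E_i$ and preserve directions. Initially $S$ is the edge $e_m$, and the copies are the edges of $E_m$.

Suppose $S\neq T$. Choose edges $e_i\in E(S)$ and $e_j\notin E(S)$ with a common end $t$. If $t$ is a source, then the number of copies mapping $t$ to a given vertex $v$ is $d^+(v,E_i)=d^+(v,E_j)$. So we can match these copies with the edges of $E_j$ leaving $v$. If $t$ is a sink, then $i,j<m$ because $t$ is not a leaf. The number of these copies is then $d^-(v,E_i)=d^-(v,E_j)$, and we match them with the edges of $E_j$ entering $v$. Doing this for all $v$ gives the required partition for $S+e_j$.
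\end{proof}

Balanced colourings are supplied by the next theorem, which we prove in Section 4.

\begin{theorem}\label{thm-colour}
Let $m\geq 2$, let $D$ be a directed graph, and let $(A,B)$ be a partition of $V(D)$ into non-empty sets. Suppose that
\begin{itemize}
\item $m$ divides $d^-(A)$ and the outdegree of every vertex, and
\item $D$ has $3m(m-1)$ edge-disjoint spanning trees, half of which consist of edges from $A$ to $B$, and half of edges from $B$ to $A$.
\end{itemize}
Then $D$ has a balanced $m$-colouring.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $m\geq 2$ and that $G$ has an edge. Let $(A,B)$ be a maximum cut, with $e(G[A])\geq e(G[B])$. By Lemma~\ref{lem-cut}, its edges form a $7m^2$-edge-connected spanning subgraph $C$.

Let $r\in\{0,\ldots,m-1\}$ be the remainder of $e(G[A])-e(G[B])$ modulo $m$, so that $r\leq e(G[A])$. Choose $r$ edges of $G[A]$, and extend each of them to a homomorphic copy of $T$ by adding unused edges of $C$ one at a time. We never get stuck, because fewer than $m^2$ edges of $C$ are used in total and $C$ has minimum degree at least $7m^2$. Let $G'$ be obtained by deleting the edges of these $r$ copies. Then
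\begin{equation}\label{eq-cong}
e(G')\equiv 0\qquad\text{and}\qquad e(G'[A])\equiv e(G'[B])\pmod m.
\end{equation}

What remains of $C$ is $6m^2$-edge-connected, so it has $3m^2$ edge-disjoint spanning trees by Theorem~\ref{thm-trees}. Take $3m(m-1)$ of them, and direct half from $A$ to $B$ and half from $B$ to $A$. Let $F$ be the set of edges directed so far. The graph $G'-F$ still contains $3m$ of the trees, so it is $3m$-edge-connected. Since $e(G'-F)\equiv-|F|\pmod m$, we can apply Theorem~\ref{thm-orient} to it with $k=m$ and $p(v)=-d^+(v,F)$. This completes an orientation $D$ of $G'$ with all outdegrees divisible by $m$. Counting the ends of edges in $A$ and using~\eqref{eq-cong}, we get
\[
d^-(A)=e(G')+e(G'[A])-e(G'[B])-d^+(A)\equiv 0\pmod m.
\]
By Theorem~\ref{thm-colour} and Lemma~\ref{lem-glue}, $G'$ has a $T^*$-decomposition. Adding the $r$ deleted copies gives one of $G$.

Finally, if a copy identifies two vertices of $T$, then the path between them is mapped to a closed trail. Hence $G$ has a cycle whose length is at most the diameter of $T$. This proves the statement about girth.
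\end{proof}

\section{Proof of Theorem~\ref{thm-colour}}

It suffices to find the exceptional colour class, that is, a set $E_m\subseteq E(D)$ such that every vertex $v$ satisfies
\begin{equation}\label{eq-goal}
d^+(v,E_m)=\frac{d^+(v)}{m}\qquad\text{and}\qquad d^-(v,E_m)\equiv d^-(v)\pmod{m-1}.
\end{equation}
Indeed, all outdegrees and indegrees of $D-E_m$ are then divisible by $m-1$. Apply Lemma~\ref{lem-round} to $D-E_m$ with constant weight $1/(m-1)$, then to the remaining edges with constant weight $1/(m-2)$, and so on. This splits $D-E_m$ into sets $E_1,\ldots,E_{m-1}$ that share every outdegree and every indegree equally. In particular $d^+(v,E_i)=d^+(v)/m$ for all $i$, so the colouring is balanced.

To find $E_m$, we give each edge a token of weight $1/m$, move tokens between edges with a common tail, and round. The moves do not affect the first condition in~\eqref{eq-goal}, and an orientation of an auxiliary graph will choose them so that the second holds.

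\medskip
\noindent\textbf{The auxiliary graph.}
For each of the given trees and each vertex, arrange the edges of the tree that leave the vertex in a cyclic order. Let $\sigma(e)$ be the successor of $e$ in this order, and put $\sigma(e)=e$ for edges outside the trees. Then $\sigma$ is a permutation of $E(D)$. The edges $e$ and $\sigma(e)$ have the same tail, and their heads lie both in $A$ or both in $B$.

Let $H$ be the graph on $V(D)$ that has, for each $e\in E(D)$, an edge $\hat e$ joining the heads of $e$ and $\sigma(e)$. This edge may be a loop. Thus $H$ is the disjoint union of $H[A]$ and $H[B]$, which have $d^-(A)$ and $d^-(B)$ edges. Both numbers are divisible by $m$, since $d^-(A)$ and $e(D)=\sum_v d^+(v)$ are.

Put $k=m(m-1)$. We claim that $H[B]$ is $3k$-edge-connected. Let $\emptyset\neq S\subsetneq B$, and consider one of the $3k/2$ trees directed from $A$ to $B$. Since it is connected, some $a\in A$ has tree neighbours in both $S$ and $B\setminus S$. Around the cyclic order at $a$, the heads switch between $S$ and $B\setminus S$ at least twice. So the tree has at least two edges $e$ for which $\hat e$ joins $S$ to $B\setminus S$, and the claim follows. By symmetry, $H[A]$ is also $3k$-edge-connected.

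Apply Theorem~\ref{thm-orient} to $H[A]$ and to $H[B]$, with $p(v)=m\,d^-(v)$, where $d^-(v)$ is the indegree in $D$. The hypothesis on the sum holds because, for $X\in\{A,B\}$,
\[
\sum_{v\in X}p(v)-e(H[X])=(m-1)\,d^-(X)\equiv 0\pmod k.
\]
We obtain an orientation of $H$ such that, for all $v$,
\begin{equation}\label{eq-H}
d^+(v,H)\equiv m\,d^-(v)\pmod{m(m-1)}.
\end{equation}

\medskip
\noindent\textbf{The weights.}
For each $e\in E(D)$, put the token of $e$ on $e$ if the tail of $\hat e$ is the head of $e$, and on $\sigma(e)$ otherwise. In both cases it lies on an edge that leaves the tail of $e$ and enters the tail of $\hat e$. Let $w(e)$ be the number of tokens on $e$ divided by $m$. Then
\[
w^+(v)=\frac{d^+(v)}{m}\qquad\text{and}\qquad w^-(v)=\frac{d^+(v,H)}{m}.
\]
The first number is an integer by assumption. By~\eqref{eq-H}, the second is an integer congruent to $d^-(v)$ modulo $m-1$. An edge $e$ can hold only the tokens of $e$ and $\sigma^{-1}(e)$, so $0\leq w(e)\leq 2/m\leq 1$. Lemma~\ref{lem-round} now gives a set $E_m$ satisfying~\eqref{eq-goal}. \qed

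\section{Large degrees in every colour}

The proof of Conjecture~\ref{conj} in~\cite{BHLMT} needs a colouring of a bipartite graph in which every colour has large minimum degree, and takes it from~\cite[Theorem~3.4]{merker}. We obtain such a colouring by leaving some spanning trees untouched.

\begin{proposition}\label{prop-large}
Let $m\geq 2$ and $L\geq 0$ be integers. Let $G$ be a $(3m(m-1)+2mL)$-edge-connected bipartite graph with classes $A$ and $B$, such that $m$ divides every degree in $A$. Direct all edges from $A$ to $B$. Then there is a balanced $m$-colouring in which every vertex meets at least $L$ edges of each colour.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm-trees}, $G$ has $3m(m-1)/2+mL$ edge-disjoint spanning trees. Follow Section 4, using only the first $3m(m-1)/2$ of them to define $\sigma$. Trees directed from $B$ to $A$ are not needed: no edge enters $A$, so $H[A]$ has no edges and both sides of~\eqref{eq-H} vanish on $A$.

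Every vertex meets at least $mL$ edges of the other trees. These are fixed by $\sigma$, so each has weight exactly $1/m$. Hence, at every vertex, $w$ sums to at least $L$ and $1-w$ sums to at least $(m-1)L$. So the vertex meets at least $L$ edges of $E_m$ and at least $(m-1)L$ other edges, which are shared equally among $E_1,\ldots,E_{m-1}$.
\end{proof}

With the edges of $T$ named as in the proof of Lemma~\ref{lem-glue}, this colouring is $T$-equitable in the sense of~\cite{BHLMT,merker}. Thus Proposition~\ref{prop-large}, with $L=10^{50m}$, can take the place of~\cite[Theorem~3.4]{merker} in the proof of Conjecture~\ref{conj}.

\end{document}
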